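# How often can a stationary process be forecast?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvai and Weiss asked whether the conditional probability of the next symbol of an unknown ergodic process can be estimated, with almost surely vanishing error, along stopping times of density one. We show that it cannot, and we find the exact order of what is possible. The number of forecasts that can be guaranteed in the first $n$ steps is of order $\log^* n$, the iterated logarithm. A deterministic set of times $S$ supports a universally consistent forecaster if and only if $\sup_m|S\cap[m,2^m]|<\infty$.

The backward problem, in which one estimates the conditional probability given the infinite past, has no such barrier. Every weakly consistent estimator can be made almost surely consistent at the cost of a factor of four in sample size and an additive $6/n$ in mean squared error. Finally, we show that the weakly consistent estimator of Morvai, Yakowitz and Algoet is not itself almost surely consistent, for any choice of its sample sizes. This answers the question left open in their paper.

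## 1. Background and results

Let $(X_n)_{n\in\mathbb Z}$ be a stationary binary process with unknown law $P$. Write
$$\pi_n=P(X_{n+1}=1\mid X_1^n),\qquad p=P(X_0=1\mid X_{-\infty}^{-1}).$$
Cover [6] posed two problems. The *forward problem* is to estimate $\pi_n$ from $X_1^n$, and the *backward problem* is to estimate $p$ from $X_{-n}^{-1}$. In both, the error should tend to zero almost surely for every ergodic $P$. Throughout, $C$ denotes an absolute constant.

### 1.1 The forward problem

Bailey [3] proved that the forward problem has no solution, and Ryabko [19] gave a simpler proof. One therefore lets the forecaster abstain.

A *scheme* is a map $f$ from finite binary words to $[0,1]\cup\{\perp\}$, where $\perp$ means no forecast. It may also depend on an independent random seed. Put
$$S=\{n\ge2:f(X_1^n)\ne\perp\},\qquad N(n)=|S\cap[2,n]|.$$
Equivalently, a scheme is an increasing sequence of stopping times with an estimate at each. It is *universal* if, for every stationary ergodic $P$, almost surely $f(X_1^n)-\pi_n\to0$ as $n\to\infty$ in $S$. This condition is vacuous when $S$ is finite.

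The best previous results known to me are the following.

* Morvai [9] constructed a universal scheme that forecasts infinitely often. On processes of positive entropy, its stopping times grow at least like a tower of exponentials.
* Morvai and Weiss obtained exponential growth [10] and then polynomial growth [11], but with consistency only for processes whose conditional probabilities are almost surely continuous.
* Morvai and Weiss [12] proved that a universal scheme cannot forecast at *all* large times on every finite-order Markov chain.

The last result does not exclude a universal scheme for which $S$ always has density one. In [14, Section 1], Morvai and Weiss ask whether one exists and call this "an important open problem". (For a different, unbounded target, the expected time to renewal, density one is ruled out in [13].)

Let $T_0=1$, $T_{j+1}=2^{T_j}$ and $\log^*n=\min\{j:T_j\ge n\}$. For $j\ge 1$ let
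$$Z_j=|S\cap(T_{j-1},T_j]|.$$

**Theorem 1.** *Let $(\epsilon_j)$ be nonnegative and summable, and let $0<\gamma<1/2$. There are a random parameter $\xi$ and stationary binary laws $P_\xi$ with the following properties.*

1. *Each $P_\xi$ is a stationary coding of an irreducible aperiodic finite Markov chain, and $\gamma\le\pi_n\le1-\gamma$ for $n\ge2$.*
2. *For every scheme and almost every $\xi$, it holds $P_\xi$-almost surely that*
$$\sum_j\epsilon_jZ_j=\infty\quad\Longrightarrow\quad\limsup_{n\in S}|f(X_1^n)-\pi_n|\ge\tfrac12-\gamma .$$

These processes are mixing, and in fact isomorphic to Bernoulli shifts [17]. On them, a scheme that forecasts too often has a limsup error at least as large as that of the constant forecast $1/2$. The next theorem is a matching converse.

**Theorem 2.** *There are functions $g_n:\{0,1\}^n\to[0,1]$ such that for every stationary binary $P$,*
$$\sum_{j\ge1}\ \max_{T_{j-1}<n\le T_j}E\big(g_n(X_1^n)-\pi_n\big)^2\le C .$$

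**Corollary 3.**

*(a) Let $\eta>0$. For every universal scheme there is a mixing binary process on which, almost surely,*
$$N(n)=o\big(\log^*n\,(\ln\log^*n)^{1+\eta}\big).$$
*In particular, the question of Morvai and Weiss has a negative answer. With $\eta=0$, the statement fails for some randomized universal scheme.*

*(b) Let $a(n)\ge0$. There is a universal scheme with $N(n)\ge a(n)$ eventually almost surely, for every ergodic $P$, if and only if $a(n)=O(\log^*n)$.*

*(c) A set $S$ drawn independently of the data is the forecast set of some universal scheme if and only if, for each nonnegative summable $(\epsilon_j)$, we have $\sum_j\epsilon_jZ_j<\infty$ almost surely. For deterministic $S$, this means $\sup_m|S\cap[m,2^m]|<\infty$.*

### 1.2 The backward problem

Ornstein [18] solved the backward problem. Further solutions are due to Algoet [1, 2] and to Morvai, Yakowitz and Györfi [16]. Morvai, Yakowitz and Algoet [15] pointed out that the solutions then known need prohibitive amounts of data. For example, on a process of positive entropy, the estimator of [16] averages only $O(\log^*n)$ of the $n$ observed symbols.

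They proposed an efficient pattern-matching estimator, proved that it converges in mean, and asked whether it converges almost surely. Sharp risk bounds in the mean are now known for Markov chains [8]. I know of no comparable finite-sample bound for an estimator that converges almost surely for all stationary processes.

The next theorem shows that efficiency and almost sure convergence are compatible. Let the alphabet $\mathcal X$ be any measurable space, and let $h:\mathcal X\to[0,1]$ be measurable. Put
$$p=E[h(X_0)\mid X_{-\infty}^{-1}],\qquad R(y)=E(y-p)^2 .$$
The binary case is $h(x)=x$.

**Theorem 4.** *From any measurable $[0,1]$-valued estimators $g_n=g_n(X_{-n}^{-1})$ one can construct estimators $\hat g_n=\hat g_n(X_{-n}^{-1})$ with the following property. Let $n\ge4$, and let $n'$ be the power of two in $(n/4,n/2]$. For every stationary $P$,*
$$R(\hat g_n)\le R(g_{n'})+\frac6n,\qquad E\sup_{m\ge n}(\hat g_m-p)^2\le2R(g_{n'})+\frac{C\ln\ln n}{n}.$$
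*Hence $\hat g_n\to p$ almost surely for every stationary $P$ under which $g_n\to p$ in probability.*

For binary processes, let $p_k=P(X_0=1\mid X_{-k}^{-1})$ and $r_k=R(p_k)$. Then $r_0\le1/4$, and $r_k\downarrow0$ by martingale convergence.

**Corollary 5.** *There is a single estimator $\hat g_n$ that converges to $p$ almost surely for every stationary binary process and satisfies, for all $n\ge4$ and $k\ge0$,*
$$E\sup_{m\ge n}(\hat g_m-p)^2\le2r_k+\frac{C\,2^k\ln n}{n}.$$

On a Markov chain of unknown order $k$ we have $r_k=0$. The bound is then the parametric rate up to a logarithm, with no mixing assumption.

For finite alphabets, the estimator of [15, Section III.B] is defined as follows. Fix nondecreasing positive integers $J_k$. Let $\hat P_k$ be the mean of $X_t$ over the $J_k$ largest $t<0$ with $X_{t-k}^{t-1}=X_{-k}^{-1}$. If $J_k\to\infty$, then $\hat P_k\to p$ in mean [15].

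**Theorem 6.** *For every nondecreasing sequence $(J_k)$ there is a stationary ergodic binary process with*
$$P\big(|\hat P_k-p|\ge\tfrac12\text{ for infinitely many }k\big)\ge\tfrac1{200}.$$

## 2. Proof of Theorem 1

The idea of hiding an unknown parameter in a context that has not yet been seen goes back to Ryabko [19]. Here we arrange that every large time has such a context.

We cut a biased coin sequence into blocks, and complement some of the blocks according to sparse random tables. The tables are indexed by the lengths of the preceding blocks, which complementation does not change. At each large time, one of the contexts in use is short enough to lie inside the observed data but too long to have occurred before. Its table entry affects $\pi_n$ and is unknown to the forecaster.

### Step 1. The process

The set
$$\mathcal C=\{00,\ 11,\ 010,\ 011,\ 100,\ 101\}$$
is a complete prefix code and is closed under bitwise complementation. Give each codeword its probability under i.i.d. Bernoulli($\gamma$) bits.

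Let $(V_n)_{n\in\mathbb Z}$ be the stationary concatenation of independent codewords $(B_i)_{i\in\mathbb Z}$ with this law. Thus $B_0$ has the length-biased law and contains position $0$ at a uniformly chosen place, and the other blocks are i.i.d. and independent of these choices. Let $\theta\in\{0,1,2\}$ be the last position of $B_0$. Given $\theta$ and $(B_i)_{i\le0}$, the bits $V_{\theta+1},V_{\theta+2},\dots$ are i.i.d. Bernoulli($\gamma$).

Let $U_i\in\{2,3\}$ be the length of $B_i$. For $i\ge1$, each value of $U_i$ has probability at most $\rho=1-2\gamma(1-\gamma)<1$.

For $j\ge0$ put
$$k_j=T_j^2,\qquad\delta_j=\min\{\tfrac12,\ \epsilon_{j+1}+\epsilon_{j+2}\}.$$
The parameter $\xi$ consists of independent Bernoulli($\delta_j$) bits $\xi_j(u)$, one for each $j\ge0$ and $u\in\{2,3\}^{k_j}$. It is independent of the blocks, of $\theta$ and of the seed. Define
$$M_{i,j}=\xi_j(U_{i-k_j}^{i-1}),\qquad Y_i=\sum_{j\ge0}M_{i,j}\pmod 2 .$$
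The sum is almost surely finite because $\sum_j\delta_j<\infty$. If it is infinite, set $Y_i=0$.

Obtain $X$ from $V$ by complementing every block $B_i$ with $Y_i=1$. Let $P_\xi$ be the law of $X$ given $\xi$. For fixed $\xi$, the process $X$ is a shift-equivariant function of the Markov chain that records the current block and the position within it. This chain is finite and irreducible. It is aperiodic because blocks of lengths 2 and 3 both occur.

Fix a scheme. In this section, $\Pr$ and $E$ refer to the joint law of all these variables, so that $\pi_n=\Pr(X_{n+1}=1\mid\xi,X_1^n)$. By Fubini's theorem, it suffices to prove the implication in part 2 $\Pr$-almost surely.

### Step 2. The true conditional probability

For $n\ge2$, let $i(n)$ be the index of the block containing position $n+1$. Then
$$2i(n)-2\le n\le3i(n)+1.\tag{1}$$
Let $\mathcal G_n=\sigma(\text{seed},\xi,\theta,X_1^n)$. Since $\mathcal C$ is a prefix code closed under complementation, parsing $X_{\theta+1}^n$ reveals $i(n)$ and $U_1,\dots,U_{i(n)-1}$. These are therefore $\mathcal G_n$-measurable.

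We have $X_{n+1}=V_{n+1}\oplus Y_{i(n)}$, and $V_{n+1}$ is independent of $\mathcal G_n\vee\sigma(Y_{i(n)})$. Hence
$$\tilde\pi_n:=\Pr(X_{n+1}=1\mid\mathcal G_n)=\gamma+(1-2\gamma)\Pr(Y_{i(n)}=1\mid\mathcal G_n).\tag{2}$$
Averaging gives $\pi_n\in[\gamma,1-\gamma]$, which completes part 1.

By Pinsker's inequality and the chain rule for mutual information,
$$2\sum_{n\ge2}E(\tilde\pi_n-\pi_n)^2\le\sum_{n\ge2}I(\theta;X_{n+1}\mid\xi,X_1^n)\le\ln3 .$$
So $\tilde\pi_n-\pi_n\to0$ almost surely, and we may work with $\tilde\pi_n$.

For $i\ge2$, define $\ell(i)$ by $k_{\ell(i)}<i\le k_{\ell(i)+1}$, and put
$$W_i=\sum_{j\le\ell(i)}M_{i,j}\pmod2 .$$
This is a function of $\xi$ and $U_1^{i-1}$. So $W_{i(n)}$ is $\mathcal G_n$-measurable on the event $\{i(n)\ge2\}$.

### Step 3. Contexts are eventually new

Call block $i\ge2$ *fresh* if, with $k=k_{\ell(i)}$,
$$U_{i-k}^{i-1}\ne U_{i'-k}^{i'-1}\qquad\text{for all }0\le i'<i.$$
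The same inequalities then hold for every larger $k$.

For a fixed $i'$, equality requires each of $U_{i-k},\dots,U_{i-1}$ to equal a variable of smaller index. These $k$ variables have positive indices, so revealing them in order shows that equality has probability at most $\rho^k$. Also $\log_2i\le2T_{\ell(i)}$, so $k\ge(\log_2i)^2/4$. Therefore
$$\sum_{i\ge2}\Pr(i\text{ is not fresh})\le\sum_{i\ge2}i\,\rho^{(\log_2i)^2/4}<\infty.\tag{3}$$

### Step 4. Frequent forecasts produce wrong guesses

If $f(u)\ne\perp$, call $1\{f(u)\ge1/2\}$ the *guess* at the word $u$. For $i\ge2$ let
$$\mathcal F_i=\sigma\big(\text{seed},\ \theta,\ (B_{i'})_{i'<i},\ (M_{i',j})_{0\le i'<i,\ j\ge0}\big).$$
This $\sigma$-field determines whether $i$ is fresh. It also determines the word $u_i$ formed by $X$ from position 1 to the end of block $i-1$. Define three events.

* $A_i$: there is a proper prefix $v$ of a codeword, possibly empty, with $f(u_iv)\ne\perp$.
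* $A_i'$: there is such a $v$ for which the guess at $u_iv$ differs from $W_i$.
* $D_i$: there is an $n\in S$ with $i(n)=i$ for which the guess at $X_1^n$ differs from $W_i$.

Then $A_i\in\mathcal F_i$, $A_i'\in\mathcal F_i\vee\sigma(W_i)$, $D_i\in\mathcal F_{i+1}$ and $D_i\subset A_i'$.

Given the seed, $\theta$ and $(B_{i'})_{i'<i}$, the table entries and the block $B_i$ are independent and have their original laws. The $\sigma$-field $\mathcal F_i$ adds only the values of the entries at locations that this conditioning has already fixed. If $i$ is fresh, the entries that block $i$ reads at levels $j\ge\ell(i)$ are not among them.

Consequently, on the event that $i$ is fresh, the following are mutually independent given $\mathcal F_i$:

* the vector $(M_{i,j})_{j<\ell(i)}$;
* the bits $M_{i,j}$ for $j\ge\ell(i)$, which are Bernoulli($\delta_j$);
* the block $B_i$, which has its original law.

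On that event we obtain
$$\Pr(A_i'\mid\mathcal F_i)\ge\delta_{\ell(i)}1_{A_i},\tag{4}$$
$$\Pr(D_i\mid\mathcal F_i)\ge\gamma^2\Pr(A_i'\mid\mathcal F_i),\tag{5}$$
$$\Pr(D_i\cap\{Y_i\ne W_i\}\mid\mathcal F_i)\le\Pr(A_i'\mid\mathcal F_i)\sum_{j>\ell(i)}\delta_j.\tag{6}$$

For (4), the bit $M_{i,\ell(i)}$ gives each value of $W_i$ conditional probability at least $\delta_{\ell(i)}$. For (5), condition also on all the $M_{i,j}$, and take the first prefix $v$ that witnesses $A_i'$. It has length at most 2. Whatever the value of $Y_i$, block $i$ of $X$ begins with $v$ with probability at least $\gamma^2$, and then $D_i$ occurs. For (6), the event $Y_i\ne W_i$ requires $M_{i,j}=1$ for some $j>\ell(i)$, and these bits are conditionally independent of $A_i'$.

By (1), for large $n$ and $\ell=\ell(i(n))$,
$$T_\ell<n\le3T_{\ell+1}^2+1\le T_{\ell+2}.$$
So $\log^*n\in\{\ell+1,\ell+2\}$, and $\epsilon_{\log^*n}\le\delta_{\ell(i(n))}$ for large $n$. If $n\in S$ then $A_{i(n)}$ occurs, and each $i$ equals $i(n)$ for at most three values of $n$. Hence
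$$\sum_j\epsilon_jZ_j=\sum_{n\in S}\epsilon_{\log^*n}=\infty\quad\Longrightarrow\quad\sum_i\delta_{\ell(i)}1_{A_i}=\infty .$$
By (3), (4) and (5), the right side almost surely implies $\sum_i\Pr(D_i\mid\mathcal F_i)=\infty$. Lévy's extension of the Borel–Cantelli lemma [20, Theorem 12.15] states that, for events $D_i\in\mathcal F_{i+1}$, this divergence almost surely implies that infinitely many $D_i$ occur. Thus, almost surely,
$$\sum_j\epsilon_jZ_j=\infty\quad\Longrightarrow\quad D_i\text{ occurs infinitely often}.\tag{7}$$

### Step 5. Wrong guesses are large errors

For $K\ge2$, let $\tau_K$ be the first $n\in S$ such that $i(n)\ge K$ and the guess at $X_1^n$ differs from $W_{i(n)}$. By Step 2, this is a stopping time for $(\mathcal G_n)$. When it is finite, $i(\tau_K)$ is the first $i\ge K$ for which $D_i$ occurs.

By (5) and (6), on the event that $i\ge K$ is fresh,
$$\Pr(D_i\cap\{Y_i\ne W_i\}\mid\mathcal F_i)\le\gamma^{-2}\Pr(D_i\mid\mathcal F_i)\sum_{j>\ell(K)}\delta_j .$$
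Multiply by the indicator that $i$ is fresh and none of $D_K,\dots,D_{i-1}$ occurs. This indicator is $\mathcal F_i$-measurable. Taking expectations and summing over $i\ge K$ gives
$$\Pr\big(\tau_K<\infty,\ Y_{i(\tau_K)}\ne W_{i(\tau_K)}\big)\le\beta_K,$$
where
$$\beta_K=\gamma^{-2}\sum_{j>\ell(K)}\delta_j+\sum_{i\ge K}\Pr(i\text{ is not fresh})\longrightarrow0 .$$

Let $q_n=\Pr(Y_{i(n)}\ne W_{i(n)}\mid\mathcal G_n)$ on $\{i(n)\ge2\}$. Since $\{\tau_K=n\}\in\mathcal G_n$, we have $E[q_{\tau_K};\tau_K<\infty]\le\beta_K$. Choose $K_1<K_2<\cdots$ with $\sum_m\beta_{K_m}<\infty$. Then
$$q_{\tau_{K_m}}1\{\tau_{K_m}<\infty\}\to0\quad\text{almost surely.}\tag{8}$$

Consider a time $n=\tau_K$. If $W_{i(n)}=1$, then $f(X_1^n)<1/2$, while (2) gives $\tilde\pi_n\ge1-\gamma-q_n$. If $W_{i(n)}=0$, then $f(X_1^n)\ge1/2$, while $\tilde\pi_n\le\gamma+q_n$. In both cases
$$|f(X_1^n)-\tilde\pi_n|\ge\tfrac12-\gamma-q_n .$$
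If $\sum_j\epsilon_jZ_j=\infty$, then by (7) all the $\tau_{K_m}$ are almost surely finite, and they tend to infinity. Together with (8) and $\tilde\pi_n-\pi_n\to0$, this proves the theorem. ∎

## 3. The matching forecaster

### 3.1 An aggregation lemma

The next lemma combines three known devices:

* exponential weights for squared loss [5];
* the fixed-point method for competing with modifications of one's own forecast [4];
* the averaging of an online predictor over its starting time, as in [15, Theorem 6].

We use the general setting of Theorem 4. For bounded functions $y,y'$ of $X_{-\infty}^{-1}$, orthogonality gives
$$R(y)-R(y')=E(y-h(X_0))^2-E(y'-h(X_0))^2.\tag{9}$$

**Lemma 7.** *Let $d,m\ge1$. Let $\psi_a=\psi_a(\,\cdot\,;X_{-d}^{-1})$ be finitely many 1-Lipschitz maps $[0,1]\to[0,1]$ that depend measurably on $X_{-d}^{-1}$, at least one of which is constant in its first argument. Let $w_a>0$ with $\sum_aw_a\le1$. There are $[0,1]$-valued functions $y^{(0)},\dots,y^{(m-1)}$ of $X_{-d-m}^{-1}$ such that, for every stationary $P$ and every $a$,*
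$$\frac1m\sum_{t=0}^{m-1}\Big[R(y^{(t)})-R\big(\psi_a(y^{(t)})\big)\Big]\le\frac2m\ln\frac1{w_a}.$$

*Proof.* Write $\psi_{a,t}=\psi_a(\,\cdot\,;X_{t-d}^{t-1})$ and $\phi_t(y)=\exp(-(y-h(X_t))^2/2)$. Start from $v_{a,0}=w_a$. For $t=0,\dots,m-1$, define $y_t$ and $v_{a,t+1}$ by
$$y_t=\frac{\sum_av_{a,t}\,\psi_{a,t}(y_t)}{\sum_av_{a,t}},\qquad v_{a,t+1}=v_{a,t}\,\frac{\phi_t(\psi_{a,t}(y_t))}{\phi_t(y_t)}.$$
The first equation asks for a fixed point of a strict contraction of $[0,1]$. So it has a unique solution, which is a measurable function $y_t=F_t(X_{-d}^{t-1})$.

The function $\phi_t$ is concave on $[0,1]$, since $\phi_t''(y)=((y-h(X_t))^2-1)\phi_t(y)\le0$. Jensen's inequality and the fixed-point equation give $\sum_av_{a,t+1}\le\sum_av_{a,t}$. Hence $v_{a,m}\le1$, that is,
$$\sum_{t<m}\Big[(y_t-h(X_t))^2-(\psi_{a,t}(y_t)-h(X_t))^2\Big]\le2\ln\frac1{w_a}.$$
Put $y^{(t)}=F_t(X_{-d-t}^{-1})$. Take expectations, shift the $t$-th term back by $t$ using stationarity, and apply (9). ∎

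### 3.2 Proof of Theorem 2

We aggregate Markov predictors of different orders, as in [7]. For $n\ge2$, apply Lemma 7 with $d=\lfloor n/2\rfloor$ and $m=\lceil n/2\rceil$. For each $0\le k\le\log_2n$ and each table
$$e:\{0,1\}^k\to\{0,\tfrac1n,\dots,1\},$$
use the constant map $y\mapsto e(X_{-k}^{-1})$ with weight $2^{-k-1}(n+1)^{-2^k}$. Let $g_n$ be the average of the $y^{(t)}$, and put $g_1=1/2$.

If $y$ is a function of $X_{-k}^{-1}$, then
$$R(y)=r_k+E(y-p_k)^2.\tag{10}$$
So the table nearest to $p_k$ has risk at most $r_k+1/(4n^2)$. By convexity of $R$ and Lemma 7,
$$R(g_n)\le r_k+\frac1{4n^2}+\frac4n\big[(k+1)\ln2+2^k\ln(n+1)\big]\le r_k+\frac{9\cdot2^k\ln(n+1)}n.\tag{11}$$
The final bound also holds for $k>\log_2n$, because $R\le1$.

By stationarity and (10),
$$E(g_n(X_1^n)-\pi_n)^2=R(g_n)-r_n.$$
Let $j\ge3$ and $T_{j-1}<n\le T_j$. Take $k=T_{j-3}$, so that $2^k=T_{j-2}\le\log_2n$. Then (11) gives
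$$E(g_n(X_1^n)-\pi_n)^2\le r_{T_{j-3}}-r_{T_j}+\frac{9\log_2n\,\ln(n+1)}n\le r_{T_{j-3}}-r_{T_j}+\frac{C}{\sqrt{T_{j-1}}}.$$
The differences telescope to at most $3r_0\le3/4$, and the last terms are summable. The terms with $j=1,2$ are each at most 1. ∎

### 3.3 Proof of Corollary 3

By Theorem 1, for every universal scheme and every nonnegative summable $(\epsilon_j)$ there is a mixing process on which
$$\sum_j\epsilon_jZ_j<\infty\quad\text{almost surely}.\tag{12}$$

**(c)** If $S$ is drawn independently of the data, its law does not depend on the process. So (12) gives necessity.

For sufficiency, forecast $g_n(X_1^n)$ at each $n\in S$. Given $P$, let $\epsilon_j$ be the $j$-th term of the sum in Theorem 2. Then
$$E\Big[\sum_{n\in S}(g_n(X_1^n)-\pi_n)^2\ \Big|\ S\Big]\le\sum_j\epsilon_jZ_j<\infty\quad\text{almost surely},$$
so the errors tend to zero almost surely.

For deterministic $S$, the condition holds for all summable $(\epsilon_j)$ exactly when $(Z_j)$ is bounded. Each interval $[m,2^m]$ meets at most two of the windows $(T_{j-1},T_j]$, and each window lies in such an interval. This gives the stated criterion.

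**(a)** Use (12) with $\epsilon_j=1/(j\ln^{1+\eta}(j+1))$. Kronecker's lemma gives $\sum_{j\le J}Z_j=o(J\ln^{1+\eta}J)$, and $N(n)\le\sum_{j\le\log^*n}Z_j$.

For the last assertion, treat the windows $j\ge4$ independently. With probability $1/\lceil j\ln j\rceil$, forecast at $\lceil j\ln j\rceil$ times in window $j$, and otherwise at none. Then $EZ_j\le1$, so (c) provides a universal scheme with this forecast set. By the second Borel–Cantelli lemma, $N(T_j)\ge j\ln j$ infinitely often.

**(b)** If $a(n)=O(\log^*n)$, forecast at the first $b$ times of every sufficiently late window, with $b$ a large constant, and apply (c).

Otherwise, choose increasing $n_m\ge2$ with $a(n_m)\ge4^mj_m$, where $j_m=\log^*n_m$. The sequence
$$\epsilon_j=\sum_{m\ge1}2^{-m}j_m^{-1}1\{j\le j_m\}$$
is summable, and $\sum_j\epsilon_jZ_j\ge\sum_m2^{-m}N(n_m)/j_m$. On the process given by (12), it follows that $N(n_m)<a(n_m)$ for all large $m$, almost surely. ∎

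## 4. From weak to almost sure consistency

**Proof of Theorem 4.** The proof rests on the identity
$$R(y\vee z)+R(y\wedge z)=R(y)+R(z),\tag{13}$$
which holds because $\{y\vee z,\,y\wedge z\}=\{y,z\}$ pointwise. Think of $z$ as an upper envelope of the earlier estimates. If cutting a new estimate $y$ down to $z$ barely lowers its risk, then by (13), raising the envelope to cover $y$ barely raises the risk of the envelope. Lemma 7 produces estimates with this property.

We construct estimates $f_j$ and envelopes $L_{i,j}\le f_j\le H_{i,j}$ for $0\le i\le j$, all of them functions of $X_{-2^{j+1}}^{-1}$. Start with $f_0=L_{0,0}=H_{0,0}=g_1$, and put
$$w_i=\frac1{4(i+1)(i+2)}.$$

At stage $j\ge1$, apply Lemma 7 with $d=m=2^j$ to the following maps:

* the constant map $y\mapsto g_{2^j}$, with weight $1/2$;
* for each $i<j$, the maps $y\mapsto y\wedge H_{i,j-1}$ and $y\mapsto y\vee L_{i,j-1}$, each with weight $w_i$.

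The weights sum to at most 1. Writing $\operatorname{av}$ for the average over $0\le t<2^j$, define
$$f_j=\operatorname{av}y^{(t)},\qquad H_{i,j}=\operatorname{av}\big(y^{(t)}\vee H_{i,j-1}\big),\qquad L_{i,j}=\operatorname{av}\big(y^{(t)}\wedge L_{i,j-1}\big)\quad(i<j),$$
and put $H_{j,j}=L_{j,j}=f_j$. Set $\hat g_1=g_1$, and $\hat g_n=f_j$ for $2^{j+1}\le n<2^{j+2}$. The construction does not depend on $P$.

Convexity and Lemma 7, applied to the constant map, give
$$R(f_j)\le R(g_{2^j})+2^{1-j}\ln2.\tag{14}$$
Since $2^{-j}<4/n$ and $8\ln2<6$, this is the first inequality of the theorem.

For $i<j$, convexity, (13) and Lemma 7 give
$$\begin{aligned}R(H_{i,j})&\le\operatorname{av}R(y^{(t)}\vee H_{i,j-1})\\&=R(H_{i,j-1})+\operatorname{av}\big[R(y^{(t)})-R(y^{(t)}\wedge H_{i,j-1})\big]\\&\le R(H_{i,j-1})+2^{1-j}\ln(1/w_i).\end{aligned}$$
As $j\to\infty$, the functions $H_{i,j}$ increase to a limit $H_i$. Summing over $j>i$ and using bounded convergence,
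$$R(H_i)\le R(f_i)+2^{1-i}\ln(1/w_i).$$
Symmetrically, the $L_{i,j}$ decrease to a limit $L_i$ that satisfies the same bound.

For every $j\ge i$ we have $L_i\le f_j\le H_i$. Hence
$$\sup_{j\ge i}(f_j-p)^2\le(H_i-p)^2+(L_i-p)^2.$$
Taking expectations and using (14),
$$E\sup_{j\ge i}(f_j-p)^2\le2R(g_{2^i})+2^{2-i}\ln\big(8(i+1)(i+2)\big).$$
With $2^i=n'$, this is the second inequality.

If $g_n\to p$ in probability, then $R(g_n)\to0$ by boundedness. The second inequality then gives $E\limsup_m(\hat g_m-p)^2=0$. ∎

**Proof of Corollary 5.** Apply Theorem 4 to the estimators of Section 3.2. The bound follows from (11). Letting $n\to\infty$ and then $k\to\infty$ gives almost sure convergence. ∎

## 5. The pattern-matching estimator

For $x\in\{0,1\}^{\mathbb Z}$, the *$k$-context* of a position $t$ is $x_{t-k}^{t-1}$. Say that $t$ is *fooled at $k$* if $x_{t'}\ne x_t$ for at least half of the $J_k$ largest $t'<t$ that have the same $k$-context as $t$.

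**Lemma 8.** *Let $x$ be periodic, $\eta>0$ and $K\ge1$. There is a periodic $x'$ that differs from $x$ on a set of density at most $\eta$, and in which the positions fooled at some $k\ge K$ have density at least $1/100$.*

*Proof.* Let $q$ be the least period of $x$, and fix a prime $m\ge\max\{5,K,1/\eta,2q+2\}$. Represent residues mod $m$ by $0,\dots,m-1$. We take $x'=x\oplus z$, where $z$ is a sparse periodic sequence that encodes a list of polynomials.

**Polynomials.** A *polynomial* here is a function
$$v(s)=\sum_{e=0}^{2m-1}a_e\binom se\bmod m,\qquad a_e\in\mathbb Z_m .$$
Let $\Delta$ be the forward difference operator, so that $a_e=\Delta^ev(0)$.

A polynomial of degree less than $e$ satisfies $\Delta^ev=0$, a recurrence whose extreme coefficients are $\pm1$. If it vanishes at $e$ consecutive integers, it therefore vanishes identically. By counting, any values at $e$ consecutive integers are taken by exactly one polynomial of degree less than $e$.

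**Words.** Encode $v$ as a word made of $3m$ *frames*, numbered $s=0,\dots,3m-1$. Each frame has $2m$ places, numbered from 0. Frame $s$ has a 1 at place $v(s)$ and zeros elsewhere, except that frame $2m-1$ also has a *marker* 11 at places $m+1$ and $m+2$.

Append fewer than $q$ zeros to make the word length $\Lambda$ divisible by $q$. Then $6m^2\le\Lambda\le7m^2$. In any concatenation of such words, 11 occurs only at the markers.

**The list.** For $0\le e\le2m$, put $k_e=(2e+1)m$, and let $n_e$ be the least power of two with $n_e\ge J_{k_e}$. Then $n_e$ divides $n_{e+1}$. Put $c_e=1$ for $e\le m$, and $c_e=e-m$ for $m<e<2m$.

Let $\mathcal L_0(a_0,\dots,a_{2m-1})$ consist of $n_0$ copies of the polynomial with these coefficients. Recursively, with $\mathbf a=(a_{e+1},\dots,a_{2m-1})$, let $\mathcal L_{e+1}(\mathbf a)$ consist of $n_{e+1}/n_e$ copies of the concatenation
$$\mathcal L_e(0,\mathbf a)\ \mathcal L_e(c_e,\mathbf a)\ \mathcal L_e(2c_e,\mathbf a)\cdots\mathcal L_e((m-1)c_e,\mathbf a).$$
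Since $m$ is prime, a level-$e$ list contains every polynomial with the prescribed coefficients $a_e,\dots,a_{2m-1}$ exactly $n_e$ times.

Let $z$ be the periodic repetition of the words that encode $\mathcal L_{2m}$. The density of ones in $z$ is $(3m+2)/\Lambda\le1/m\le\eta$.

**Matching contexts.** Take an entry $v$ of the list, a frame $s$ with $2m\le s<3m$, and an integer $c$ with $1\le c\le v(s)$. Put $b=v(s)-c$ and $e=m+c$. Let $t$ be the position of place $b$ in frame $s$ of this entry, so that $z_t=0$.

The $k_e$-context of $t$ covers:

* the first $b$ places of frame $s$;
* frames $s-e,\dots,s-1$, which include the marker;
* the last $m-b$ places of frame $s-e-1\ge0$, whose content does not depend on $v$.

Suppose $t'$ has the same $k_e$-context as $t$ in $x'$. A window of length $k_e$ meets at most $e+2$ frames and contains at most two marker ones. So the two windows of $z$ contain at most $2e+8$ ones in total. They therefore share a run of zeros, at the same offsets, of length at least
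$$\frac{(2e+1)m}{2e+9}-1\ge\frac m2-1\ge q.$$
On this run, $x$ agrees with its shift by $t'-t$. Both sequences have period $q$, so they agree everywhere. The two windows of $z$ are then equal, and the marker forces $t'\equiv t\pmod\Lambda$.

Now let $t'\equiv t\pmod\Lambda$, and let $v'$ be the polynomial whose word contains $t'$. Since $q$ divides $\Lambda$, the contexts of $t$ and $t'$ in $x'$ agree exactly when
$$v'=v\text{ on }\{s-e,\dots,s-1\}\quad\text{and}\quad v'(s)\ge b.\tag{15}$$
Moreover, $x'_{t'}\ne x'_t$ exactly when $v'(s)=b$.

**Fooled positions.** Call the entry *$e$-good* if $a_e\ne0$ and at most $J_{k_e}/2$ copies of $v$ precede it in its own level-$e$ list. Suppose this holds.

Within that list, $v'-v$ has degree less than $e$. So only the copies of $v$ satisfy (15).

Since $a_e\ne0$, the preceding level-$e$ list has coefficient $a_e-c$ and the same higher coefficients. Exactly one polynomial $v'$ in it agrees with $v$ on $\{s-e,\dots,s-1\}$. For this polynomial $\Delta^e(v'-v)=-c$, which gives $v'(s)=v(s)-c=b$. It occurs $n_e\ge J_{k_e}$ times in that list.

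Thus at least half of the last $J_{k_e}$ matches come from $v'$, and $t$ is fooled at $k_e\ge K$.

**Counting.** Choose an entry of $\mathcal L_{2m}$ uniformly at random. Its coefficients are independent and uniform. Because of the term $a_0$, the value $v(s)$ is uniform and independent of $a_e$.

Given $v$, the rank of the entry among the $n_e<2J_{k_e}$ copies of $v$ in its level-$e$ list is uniform. So for fixed $s$ and $c$, the probability that $v(s)\ge c$ and the entry is $(m+c)$-good is at least
$$\frac{m-c}m\cdot\frac{m-1}m\cdot\frac14.$$
Different pairs $(s,c)$ give different positions. Summing over the $m$ values of $s$ and over $1\le c<m$ gives at least $(m-1)^2/8$ fooled positions per word on average. Their density is at least $(m-1)^2/(56m^2)>1/100$. ∎

**Proof of Theorem 6.** Let $G$ be the profinite completion of $\mathbb Z$, with Haar measure $\mu$. The rotation $\omega\mapsto\omega+1$ is ergodic and has entropy zero. A sequence $x$ of period $q$ defines a function $\varphi(\omega)=x_{\omega\bmod q}$ on $G$, and $(\varphi(\omega+t))_{t\in\mathbb Z}$ is a uniformly random shift of $x$.

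Start from the zero sequence and apply Lemma 8 repeatedly, with $K=i$ and $\eta=\eta_i$ at step $i\ge1$. This gives functions $\varphi_i$ with $\mu(\varphi_i\ne\varphi_{i-1})\le\eta_i$. With probability at least $1/100$, position 0 of $(\varphi_i(\omega+t))_t$ is fooled at some $k\ge i$.

By periodicity, there is a finite $d_i$ such that, whenever this happens, it is witnessed by the coordinates in $[-d_i,0]$. Take the $d_i$ increasing, and choose
$$\eta_1=1,\qquad\eta_{i+1}=\frac{2^{-i}}{200(d_i+1)}.$$

The $\varphi_i$ converge almost everywhere to a function $\varphi$. Put $X_t=\varphi(\omega+t)$. This process is a factor of the rotation, so it is ergodic and has entropy zero. In particular, $p=X_0$ almost surely.

The probability that $X$ differs from the $i$-th process somewhere in $[-d_i,0]$ is at most $(d_i+1)\sum_{l>i}\eta_l\le1/200$. Hence, for every $i$,
$$P\big(|\hat P_k-p|\ge\tfrac12\text{ for some }k\ge i\big)\ge\tfrac1{100}-\tfrac1{200}=\tfrac1{200}.$$
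Letting $i\to\infty$ proves the theorem. ∎
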